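\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conditions}[theorem]{Conditions}

\title[A K-contact non-Sasakian Smale-Barden manifold]{A short proof that a K-contact Smale-Barden manifold need not be Sasakian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's theorem that some simply connected compact $5$-manifold is K-contact and has no Sasakian structure. The example is explicit. It is a Seifert bundle over a singular K3 surface, with isotropy along $96$ complex curves and two totally real tori.
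\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

K-contact manifolds are related to Sasakian manifolds as symplectic manifolds are to K\"ahler ones, and in both settings one would like to separate the two classes by topology. The task is hardest for simply connected manifolds of low dimension. Compact simply connected K-contact manifolds without Sasakian structures were found by Hajduk and Tralle \cite{HT} in dimensions $\geq 9$, and by Mu\~noz and Tralle \cite{MT} in dimension $7$. Compact simply connected $5$-manifolds, or \emph{Smale-Barden manifolds}, are determined by $H_2(M,\ZZ)$ and the second Stiefel-Whitney class \cite{B,S}. Boyer and Galicki asked whether one of them can be K-contact without being Sasakian \cite[Open Problem 10.2.1]{BG}.

Koll\'ar \cite{K} showed that the torsion in $H_2(M,\ZZ)$ records the genera of the isotropy surfaces of any Seifert fibration of $M$. He combined this with the orbifold Bogomolov-Miyaoka-Yau inequality to obstruct Sasakian structures. K-contact manifolds with no semi-regular Sasakian structure were then built in \cite{MRT,CMRV}, and the question was answered in full by Mu\~noz \cite{Mu}.

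\begin{theorem}[Mu\~noz]\label{thm:main}
Some Smale-Barden manifold carries a K-contact structure and carries no Sasakian structure.
\end{theorem}

The example of \cite{Mu} depends on a sufficiently large integer $N$, which governs the number of isotropy surfaces. Mu\~noz and Rojo \cite{MR} have since streamlined parts of the construction, generalized it, and computed admissible values of $N$, which exceed $2^{2^{20000}}$.

Our aim is a shorter proof of Theorem \ref{thm:main}, by means of a different manifold. There are $104$ primes between $2000$ and $2800$. Fix $96$ of them, $n_1<\dots<n_{96}$, and fix distinct primes $p_1,\dots,p_{96}$ with $p_j\nmid 34n_j$. We prove the theorem for the spin Smale-Barden manifold $M$ with
\begin{equation}\label{eqn:H2}
H_2(M,\ZZ)=\ZZ^2\oplus\bigoplus_{j=1}^{96}\Big(\ZZ_{p_j}^{136n_j^2+2}\oplus\ZZ_{p_j^2}^2\oplus\ZZ_{p_j^3}^2\Big).
\end{equation}

The general plan is that of \cite{Mu}. Contracting $19$ spheres in a K3 surface gives a symplectic orbifold with $b_2=b_2^+=3$, which contains many triples of disjoint symplectic surfaces. Each triple is recorded in $H_2(M,\ZZ)$ through multiplicities $p,p^2,p^3$. A Sasakian structure would reproduce the triples as complex curves on a projective surface, where $b_2^+=1$. One bounds the number of singular points of that surface, and gets a contradiction by writing its canonical class $K$ in terms of the different triples.

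Two changes shorten the argument. First, our orbifold is the algebraic surface $y^2=x^3-3x+t+t^{-1}$. Two of the isotropy surfaces are written down by hand, and the others are complex curves given by Bertini's theorem. We need no symplectic sums, contractions or smoothings, and a theorem of Nori applies to the fundamental group. Second, two members of every triple are \emph{tori}. On the Sasakian side, two disjoint elliptic curves allow at most $20$ singular points. In the triples that miss these points, the number $(K\cdot C)^2/C^2$ attached to the third curve $C$ takes at most $15$ values, and an elementary lemma shows that no value can be repeated. This count replaces the universal bounds of \cite{Mu,MR} for $K^2$, for the Euler characteristic of the resolution and for negative curves, and the diophantine estimates built on them.

\section{Background}\label{sec:background}

\subsection{Seifert bundles}
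We follow \cite{BG} for the definitions of K-contact and Sasakian structures and of orbifolds. An effective circle action without fixed points on a compact oriented $5$-manifold $M$ makes it a \emph{Seifert bundle} over a $4$-orbifold $Y=M/S^1$ with cyclic local groups. The non-free orbits lie over finitely many points and \emph{isotropy surfaces} $D_i$. The \emph{multiplicity} $m_i$ is the order of the stabilizer over a general point of $D_i$. The group $\pi_1^{\orb}(Y)$ is the fundamental group of the complement of these points and surfaces, modulo the $m_i$-th powers of the meridians of the $D_i$. There is an exact sequence $\pi_1(S^1)\to\pi_1(M)\to\pi_1^{\orb}(Y)\to1$.

\begin{proposition}[{\cite[\S7.1]{BG}, \cite{R}}]\label{prop:BW}
\begin{enumerate}
\item Let $L$ be an orbifold complex line bundle over a compact orbifold. If the local groups act faithfully on its fibers and $c_1(L)$ is the class of a symplectic form, then the circle bundle of $L$ is a K-contact manifold.
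\item A compact $5$-manifold admitting a Sasakian structure is a Seifert bundle over a complex orbifold whose underlying surface $Y$ is projective.
\end{enumerate}
\end{proposition}

In (2), each $x\in Y$ has a neighbourhood modelled on $\CC^2/\ZZ_{d_x}$, with $\ZZ_{d_x}$ acting diagonally and freely off the origin, in which the isotropy curves through $x$ are coordinate axes. Thus at most two of them contain $x$. Every isotropy curve $D$ is smooth, and the canonical divisor $K$ of the surface $Y$ satisfies
\begin{equation}\label{eqn:adj}
(K+D)\cdot D=2g(D)-2+\sum_{x\in D}\Big(1-\frac1{d_x}\Big).
\end{equation}

\begin{proposition}[{\cite[\S\S1--2]{K}}]\label{prop:Kollar}
Let $M\to Y$ be a Seifert bundle with $H_1(M,\ZZ)=0$. Then $b_1(Y)=0$, isotropy surfaces that meet have coprime multiplicities, the map $H^2(Y,\ZZ)\to\bigoplus_iH^2(D_i,\ZZ_{m_i})$ is onto, and
$$
H_2(M,\ZZ)=\ZZ^{b_2(Y)-1}\oplus\bigoplus_i\ZZ_{m_i}^{b_1(D_i)},
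$$
where $b_1(D_i)=\dim H_1(D_i,\ZZ_2)$.
\end{proposition}

\subsection{Algebraic surfaces}
We use three standard theorems.

\begin{proposition}[{Nori \cite[Proposition 3.27]{No}}]\label{prop:Nori}
Let $C$ and $\Gamma$ be disjoint curves in a smooth projective surface $Z$. Suppose that $C$ has normal crossings, and that its components are smooth and of positive self-intersection. Then the kernel of $\pi_1(Z-(C\cup\Gamma))\to\pi_1(Z-\Gamma)$ is abelian.
\end{proposition}

The other two concern purely log terminal (plt) pairs $(Y,B)$, where $Y$ is a normal projective surface and $B$ is a reduced curve. For such a pair, $Y$ has quotient singularities and $B$ is smooth. A disjoint union of isotropy curves in Proposition \ref{prop:BW}(2) gives a plt pair. See \cite[4.18, 5.20, 5.51]{KM} for these facts. We call a divisor effective if it is linearly equivalent to an effective one.

\begin{proposition}[{Minimal models \cite[\S3.7]{KM}}]\label{prop:MMP}
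Let $(Y,B)$ be plt, with $K+B$ effective. There are birational morphisms $Y=Y_0\to\dots\to Y_k$, each contracting one irreducible curve $A$ with $A^2<0$ and $(K_{Y_i}+B)\cdot A<0$, such that $K_{Y_k}+B$ is nef. Here $B$ also denotes its direct images, and every $(Y_i,B)$ is plt.
\end{proposition}

\begin{proposition}[{Bogomolov-Miyaoka-Yau \cite[10.8, 10.14]{Ast}}]\label{prop:BMY}
Let $(Y,B)$ be plt, with $K+B$ effective and nef. If $d_x$ is the order of the local group at $x$ and $e$ is the Euler characteristic, then
$$
0\leq\frac13(K+B)^2\leq e(Y-B)-\sum_{x\in Y-B}\Big(1-\frac1{d_x}\Big).
$$
\end{proposition}

\section{Construction of the K-contact manifold}\label{sec:construction}

Let $U\subset\CC^2\times\CC^*$ be the surface
$$
y^2=x^3-3x+t+t^{-1}.
$$
Its singular points are two nodes, $q=(1,0,1)$ and $q'=(-1,0,-1)$. Multiplying $x$ by $t^2$ and $y$ by $t^3$ gives the Weierstrass equation $y^2=x^3-3t^4x+t^5+t^7$, of discriminant $27t^{10}(t^2-1)^2$. So the minimal smooth model is an elliptic K3 surface $t:Z\to\CP^1$, whose singular fibers are of type $II^*$ over $0,\infty$ and of type $I_2$ over $\pm1$. It is one of the surfaces of Shioda and Inose \cite{SI}. On $U$, its nowhere vanishing holomorphic $2$-form is
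$$
\Omega=\frac{dx\wedge dt}{ty}.
$$
The zero section $\Theta_8$ and the two fibers of type $II^*$ form the following tree of $(-2)$-curves. The fiber over $\infty$ is on the left and the fiber over $0$ is on the right.
$$
\begin{array}{ccccccccccc}
\Theta_1&-&\Theta_2&-\ \cdots\ -&\Theta_8&-\ \cdots\ -&\Theta_{14}&-&\Theta_{15}&-&\Theta_{16}\\
&&|&&&&|&&&&\\
\Theta_0&-&R'&&&&R&&&&
\end{array}
$$
We contract the chain $\Theta_1\cup\dots\cup\Theta_{16}$, the curve $\Theta_0$, and the two components of the $I_2$ fibers that miss $\Theta_8$. The result is a projective surface $X\supset U$ with $b_2(X)=22-19=3$. It has one singular point of order $17$ and three of order $2$, among them $q$ and $q'$. We regard $X$ as an orbifold, on which $\Omega$ vanishes nowhere, and we write $X^o$ for its smooth locus.

\begin{lemma}\label{lem:tori}
There are disjoint suborbifolds $T\ni q$ and $T'\ni q'$ of $U$, each a torus with a single cone point, of order $2$, such that $|\im\Omega|>|\re\Omega|$ on the tangent planes of $T$, and $|\re\Omega|>|\im\Omega|$ on those of $T'$.
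\end{lemma}

\begin{proof}
Let $\gamma$ be the circle $x=-1+2\zeta$, $\zeta=e^{i\varphi}$, and let $t=e^{i\theta}$. Then
$$
x^3-3x+t+t^{-1}=-4\zeta^2P,\qquad P=3-2\zeta-\zeta^{-2}\cos^2(\theta/2).
$$
We have $\re P>0$, except at $x=t=1$, where $P=0$. Let $T$ be the graph of $y=2i\zeta\sqrt P$ over $\gamma\times S^1$, with the principal square root. On $T-\{q\}$,
$$
\Omega=\frac{i\,d\varphi\wedge d\theta}{\sqrt P},\qquad|\arg\sqrt P|<\frac\pi4,
$$
which gives the required inequality.

We now adjust $T$ at $q$. Near $x=t=1$ take the holomorphic coordinates $u=-i(x-1)\sqrt{x+2}$ and $v=2\sin(\theta/2)$, in which $U$ is $y^2=-(u^2+v^2)$. The circle $\gamma$ is tangent to the real $u$-axis at $u=0$. By a $C^1$-small change on a short arc, make it agree with that axis near $u=0$. On this arc $u^2$ has small argument and $dx$ is nearly imaginary, while $v^2=2-2\cos\theta\geq0$ for all $t\in S^1$. So $T$ is still defined over the arc, by $y=i\sqrt{u^2+v^2}$, and $\Omega=dx\wedge d\theta/\sqrt{u^2+v^2}$ is nearly imaginary there. In the orbifold chart
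$$
(a,b)\longmapsto(u,v,y)=\big(a^2-b^2,\ 2ab,\ i(a^2+b^2)\big),
$$
$T$ is now $\RR^2/\pm1\subset\CC^2/\pm1$, and $\Omega=\frac{4i}{\sqrt3}\,da\wedge db$ at the origin. This completes the construction of $T$.

The automorphism $\iota(x,y,t)=(-x,iy,-t)$ sends $q$ to $q'$ and has $\iota^*\Omega=i\Omega$. So $\iota(T)$ has the properties required of $T'$, except that it may meet $T$ over the points $x=\pm i\sqrt3$ of $\gamma\cap(-\gamma)$. Take a smooth function $\rho:-\gamma\to[0,1]$ which is positive at these two points and vanishes near $x=-1$. Define $T'$ by multiplying the coordinate $t$ on $\iota(T)$ by $1-\delta\rho(x)$, for a small $\delta>0$, keeping $x$ fixed. This makes sense because $y\neq0$ on $\iota(T)-\{q'\}$, so that $(x,t)$ are local coordinates there. The strict inequality persists, and $T\cap T'=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:meridians}
The meridians of $T$ and $T'$ are null-homotopic in $X^o-(R\cup T\cup T')$. Moreover, $X^o$ is simply connected.
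\end{lemma}

\begin{proof}
Let $W$ be the part of $X^o\subset Z$ where $1<|t|\leq\infty$. It misses $R$, $T$ and $T'$. We first show that $\pi_1(W)$ is cyclic. The pair $(Z,\Theta_8)$ is a fiber bundle over $1<|t|<\infty$, so every loop in $W$ can be pushed into a plumbing neighbourhood of the fiber over $\infty$. By the usual presentation for a plumbing \cite{Mum}, $\pi_1(W)$ is generated by meridians $g_0,\dots,g_8$ of $\Theta_0,\dots,\Theta_8$. The meridian of $R'$ is trivial, because $R'$ is not removed. The relations coming from $\Theta_1,\dots,\Theta_7$ and $R'$ are
$$
g_2=g_1^2,\qquad g_{i-1}g_{i+1}=g_i^2\quad(2\leq i\leq7),\qquad g_0g_2=1.
$$
Hence $g_1$ generates.

As $\Omega$ does not vanish on its tangent planes, $T$ is totally real, so its normal and tangent bundles are isomorphic. The boundary of a tubular neighbourhood of $T$ is therefore a Seifert $3$-manifold with Euler number $\pm\frac12$ and one exceptional fiber $g$. The loop $g$ generates the local group at $q$, and $g^2$ is a meridian of $T$. If $\alpha,\beta$ are lifts of standard generators of $\pi_1(T-\{q\})$, then $[\alpha,\beta]$ is conjugate to $g^l$, where $\pm l/2$ is the Euler number. Thus $l=\pm1$.

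Represent the generators by the circles $\{t=-1\}$ and $\{x=-3\}$ of $T$. Multiplying $t$ by a real number slightly larger than $1$ pushes their union off $T$ and into $W$. So $[\alpha,\beta]=1$, and hence $g=1$, in $\pi_1(X^o-(R\cup T\cup T'))$.

In particular the meridian of $T$ is trivial, and this group does not change when $T$ is put back. We can now repeat the argument for $T'$ in $X^o-(R\cup T')$, since multiplying $t$ by a factor that grows from $1$ to $1+2\delta$ pushes the corresponding two circles off $T'$ and into $W$. This proves the first assertion.

Since $Z$ is simply connected, $\pi_1(X^o)$ is normally generated by the four local groups. We have just killed those at $q$ and $q'$. The disc $R\cap X^o$ kills the meridian of $\Theta_{14}$, which is $g_1^{14}$ and so generates $\ZZ_{17}$. The relation $g_0g_2=1$ kills the last one.
\end{proof}

\begin{proposition}\label{prop:curves}
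There are smooth connected complex curves $C_1,\dots,C_{96}$ in $X^o-(T\cup T')$, with normal crossings and of genera $68n_j^2+1$, with the following property. If $C=\bigcup C_j$ and $\mu_j$ is a meridian of $C_j$, then $\pi_1(X^o-(C\cup T\cup T'))$ is normally generated by the elements $\mu_j^{p_j}$.
\end{proposition}

\begin{proof}
Consider the divisor on $Z$
$$
H=17R+3\sum_{i=1}^{14}i\,\Theta_i+28\,\Theta_{15}+14\,\Theta_{16}.
$$
It is orthogonal to the $19$ contracted curves, and $H\cdot R=8$. So $H$ is nef and $H^2=136$. As $Z$ is a K3 surface, $|nH|$ has no base points for $n\geq2$ \cite{SD}. General members $C_j\in|n_jH|$ are smooth and connected, have normal crossings, and miss the contracted curves. By adjunction, $2g(C_j)-2=136n_j^2$.

The tori $T,T'$ and the two null-homotopies of Lemma \ref{lem:meridians} lie in a compact subset of $X-R$. We choose each $C_j$ so close to the divisor $n_jH$ that it misses this compact set. Then $\pi_1(X^o-(C\cup T\cup T'))=\pi_1(X^o-C)$. Since $\pi_1(X^o)=1$, Proposition \ref{prop:Nori} shows that this group is abelian and generated by the $\mu_j$. A general member of $|2H|$ gives the relation $\sum272n_j\mu_j=0$. The $p_j$ are distinct primes and $p_j\nmid272n_j$, so the further relations $p_j\mu_j=0$ force every $\mu_j$ to vanish.
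\end{proof}

\begin{theorem}\label{thm:K-contact}
The spin Smale-Barden manifold with homology \eqref{eqn:H2} has a K-contact structure.
\end{theorem}

\begin{proof}
\emph{The orbifold.} Let $\kappa$ be an orbifold K\"ahler form on the projective surface $X$, and put
$$
\omega=\re\Omega+\im\Omega+\epsilon\kappa,\qquad\epsilon>0.
$$
This form tames the complex structure, so it is symplectic. For small $\epsilon$, Lemma \ref{lem:tori} shows that $T$ and $T'$ are symplectic. Identify neighbourhoods of the tori with disc bundles in their $\omega$-normal bundles, viewed as Hermitian line bundles with connections. Choose an $\omega$-tame almost complex structure $J$ that is the given complex structure near $C$, and that near each torus is the sum of the standard structure on the fibers and the horizontal lift of a complex structure on the torus.

We assign the odd multiplicities
$$
m_{C_j}=p_j,\qquad m_T=\prod_jp_j^2,\qquad m_{T'}=\prod_jp_j^3.
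$$
For each of these surfaces $D$, let $w$ be a local equation, holomorphic for $C_j$ and a unitary fiber coordinate for $T$ and $T'$. The substitutions $w=z^{m_D}$ define the charts of a new orbifold $X'$ with the same underlying space as $X$. The structure $J$ lifts to $X'$, and the natural map $\pi:X'\to X$ is $J$-holomorphic. Proposition \ref{prop:curves} says that $\pi_1^{\orb}(X')=1$.

To see that $X'$ is symplectic we use the patching argument of Thurston and Gompf \cite{Go}. Cover $X'$ by small charts carrying invariant $1$-forms $\lambda_i$ such that $d\lambda_i$ tames $J$. Put $\lambda=\sum(\rho_i\circ\pi)\lambda_i$, where $\{\rho_i\}$ is a subordinate partition of unity that is smooth on $X$. For a tangent vector $\xi\neq0$ we have $\pi^*\omega(\xi,J\xi)\geq0$, with equality only if $d\pi$ kills $\xi$ and $J\xi$. In that case $d\lambda(\xi,J\xi)=\sum\rho_i\,d\lambda_i(\xi,J\xi)>0$. By compactness, $\pi^*\omega+\epsilon'd\lambda$ tames $J$ for small $\epsilon'>0$.

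\emph{The line bundle.} The cokernel of the restriction map from $H^2(X^o,\ZZ)$ to the second cohomology of the four links embeds in $H_1(X^o,\ZZ)=0$, by Lefschetz duality. A class that restricts to a generator on each link defines an orbifold line bundle $L_0$ on $X$, on which the four local groups act faithfully. For each isotropy surface $D$, let $L_D$ be the line bundle on $X'$ having a section that vanishes exactly along $D$, where it is given by $z$. Put
$$
L=\pi^*L_0\otimes\bigotimes_DL_D^{2}.
$$
The local groups of $X'$ are $\ZZ_{p_i}\times\ZZ_{p_j}$ on $C_i\cap C_j$, $\ZZ_2\times\ZZ_{m_D}$ at $q$ and $q'$, $\ZZ_{m_D}$ at the other points of $D$, and $\ZZ_{17}$ and $\ZZ_2$ at the two remaining singular points. The factors have coprime orders and each acts faithfully on $L$, so every local group acts faithfully. The classes of symplectic forms on $X'$ make up a non-empty open cone in $H^2(X,\RR)$, which must meet $c_1(L)+H^2(X,\ZZ)$. After tensoring $L$ with an ordinary line bundle, its circle bundle $M_0$ is therefore K-contact, by Proposition \ref{prop:BW}(1).

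\emph{The manifold.} As $\pi_1^{\orb}(X')=1$, the group $\pi_1(M_0)$ is generated by a general orbit. It is finite by the Gysin sequence, because $c_1(L)\neq0$ rationally. The universal cover $M$ is then compact and K-contact. It carries the action of a finite cover of the circle, which contains the deck group as a freely acting subgroup. So $M$ is a Seifert bundle with the same base and the same multiplicities as $M_0$, and Proposition \ref{prop:Kollar} gives \eqref{eqn:H2}.

Finally, $\Omega$ trivializes $\det TX$, and $J$ is homotopic to the complex structure of $X$. The Jacobian of $\pi$ vanishes to order $m_D-1$ along $D$, so $\det TX'\cong\bigotimes L_D^{1-m_D}$ is a square. Since $TM$ is the sum of a trivial line and the pull-back of $TX'$, the manifold $M$ is spin.
\end{proof}

\section{Counting the singular points}\label{sec:singular}

From now on we assume that the manifold $M$ of Theorem \ref{thm:K-contact} has a Sasakian structure. Let $M\to Y$ be the Seifert bundle of Proposition \ref{prop:BW}(2). Its base satisfies the following.

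\begin{conditions}\label{cond}
The projective surface $Y$ has $b_1=0$ and $b_2=3$, so $e(Y)=5$. For each $j=1,\dots,96$, it contains a triple of disjoint isotropy curves $(G_j,E_j,E_j')$, of genera $68n_j^2+1$, $1$ and $1$, which form a basis of $H_2(Y,\QQ)$.
\end{conditions}

To see this, apply Proposition \ref{prop:Kollar}. The isotropy curves whose multiplicity is divisible by $p_j$ are disjoint. By the surjectivity statement, every integral relation among their classes has all its coefficients divisible by $p_j$. So they are linearly independent, and there are at most three of them. The $p_j$-torsion of \eqref{eqn:H2} then shows that there are exactly three, with the stated genera. The curves $G_j$ are distinct, but an elliptic curve may belong to several triples.

By the Hodge index theorem, each triple has one \emph{positive} and two \emph{negative} curves, according to the sign of the self-intersection. As in \cite{Mu}, a curve is \emph{good} if it misses the singular points of $Y$; otherwise we call it \emph{bad}. The next lemma is also adapted from \cite{Mu}.

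\begin{lemma}\label{lem:positive}
For every curve $D$ of a triple, $K+D$ is effective. If $D$ is positive, then $K\cdot D>0$. In particular, a good elliptic curve of a triple is negative.
\end{lemma}

\begin{proof}
Let $\tilde Y\to Y$ be a resolution and $\tilde D$ the proper transform of $D$. As $b_1(\tilde Y)=0$, we have $H^1(K_{\tilde Y})=0$. So $H^0(K_{\tilde Y}+\tilde D)$ maps onto $H^0(K_{\tilde D})\neq0$, and pushing down shows that $K+D$ is effective.

Let $D_1$ be the positive curve of a triple and $D_2,D_3$ the negative ones, and write $K+D_2\equiv\sum a_iD_i$. By \eqref{eqn:adj}, $(K+D_2)\cdot D_2\geq0$ and $(K+D_2)\cdot D_3=K\cdot D_3>0$. Hence $a_2\leq0$ and $a_3<0$. Intersecting with an ample class gives $a_1>0$, so $K\cdot D_1=a_1D_1^2>0$. The last assertion follows because a good elliptic curve has $K\cdot D=-D^2$.
\end{proof}

\begin{proposition}\label{prop:twenty}
The surface $Y$ has at most $20$ singular points. Hence at most $40$ isotropy curves are bad.
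\end{proposition}

\begin{proof}
No point lies on both $E_1$ and $E_1'$. So it is enough to show that, if $E$ is either of these curves, $Y-E$ has at most $10$ singular points. Apply Proposition \ref{prop:MMP} to $(Y,E)$. The surfaces $Y_i$ have quotient singularities, so the contracted curves are rational, and $E$ remains a smooth elliptic curve. Each step keeps $b_1=0$ and lowers $b_2$ by one. Thus $e(Y_k-E)=5-k$, and Proposition \ref{prop:BMY} shows that $Y_k-E$ has at most $2(5-k)$ singular points.

It now suffices to check that each of the $k$ contracted curves $A\subset Y_i$ contains at most two singular points of $Y_i$. As $A\neq E$, we have $K_{Y_i}\cdot A<0$. On the minimal resolution $\tilde Y_i$, the proper transform satisfies $K_{\tilde Y_i}\cdot\tilde A\leq K_{Y_i}\cdot A<0$ and $\tilde A^2\leq A^2<0$, so it is a $(-1)$-curve. If $A$ contained three singular points, blowing down $\tilde A$ would give a resolution of $Y_{i+1}$ with three exceptional curves through one point. This is impossible, since the exceptional divisor of any resolution of a quotient singularity has normal crossings.

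The second assertion holds because each point lies on at most two isotropy curves.
\end{proof}

\section{Non-existence of a Sasakian structure}\label{sec:final}

We attach to the $j$-th triple the number
$$
\nu_j=\frac{(K\cdot G_j)^2}{G_j^2},
$$
which depends only on the line spanned by $G_j$ in $H_2(Y,\QQ)$.

\begin{lemma}\label{lem:distinct}
If $i<j$, and both $G_i$ and $G_j$ are good and positive, then $\nu_i\neq\nu_j$.
\end{lemma}

\begin{proof}
Write $n=n_i$, $s=G_i^2$, $k=K\cdot G_i$, and define $n',s',k'$ likewise for $j$. By Lemma \ref{lem:positive} these are positive integers, and \eqref{eqn:adj} reads
$$
s+k=136n^2,\qquad s'+k'=136n'^2.
$$
Suppose that $\nu_i=\nu_j$. Then $k'=rk$ and $s'=r^2s$ for some rational $r>0$. The number $(n'/n)^2=(r^2s+rk)/(s+k)$ is larger than $1$, so $1<r<(n'/n)^2<r^2$. As $n'/n<1.4$, this gives
$$
\frac{n'}{n}<r<2.
$$
Write $r=a'/a$ in lowest terms. Then $a\mid k$ and $a^2\mid s$, so $a\mid136n^2$ and $a^2<136n^2$. Since $n>2000$ is prime, $a=d$ or $a=dn$ with $d\mid136$. In the same way, $a'=d'$ or $a'=d'n'$ with $d'\mid136$.

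The case $(a,a')=(d,d'n')$ gives $r>2$, and the case $(dn,d')$ gives $r<1$. In the other two cases $d'/d$ equals $r$ or $rn/n'$, so $1<d'/d<2$. But the divisors of $136$ are $1,2,4,8,17,34,68,136$, and each is at least twice the previous one.
\end{proof}

\begin{theorem}\label{thm:non-Sasakian}
The manifold $M$ of Theorem \ref{thm:K-contact} has no Sasakian structure.
\end{theorem}

\begin{proof}
We show that $Y$ has room for at most $95$ of the triples in Conditions \ref{cond}.

Suppose first that all three curves of the $j$-th triple are good. By Lemma \ref{lem:positive}, $G_j$ is the positive one and $K\cdot G_j>0$. The effective divisor $K+E_j+E_j'$ is orthogonal to $E_j$ and $E_j'$, so
$$
K+E_j+E_j'\equiv\frac{K\cdot G_j}{G_j^2}\,G_j .
$$
It is therefore nef, with square $\nu_j$, and Proposition \ref{prop:BMY} gives $0<\nu_j\leq15$. Expanding the square gives
$$
\nu_j=K^2-E_j^2-E_j'^2\in K^2+\ZZ .
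$$
This leaves $15$ possible values. By Lemma \ref{lem:distinct}, there are at most $15$ triples of this kind.

Next, we claim that an elliptic curve $E$ lies in at most two triples whose curve $G_j$ is good. The plane $E^\perp\subset H_2(Y,\QQ)$ contains the classes of at most two irreducible negative curves. Indeed, three such curves would satisfy a linear relation, in which both signs occur because $Y$ is projective. One of them would then be a non-negative combination of the other two, and so would have non-negative square.

Every triple containing $E$ contains a negative curve $D\neq E$, and $D\in E^\perp$. If the claim fails, two triples with good curves $G_i,G_j$ thus share both $E$ and $D$. Comparing genera, $D$ is elliptic. Then $G_i$ and $G_j$ both span $\langle E,D\rangle^\perp$, so $G_j\equiv cG_i$ with $c>0$. As $G_i\cdot G_j\geq0$, both curves are positive. They also have $\nu_i=\nu_j$, which contradicts Lemma \ref{lem:distinct} and proves the claim.

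Finally, assign a bad curve to each triple that has one, choosing $G_j$ whenever $G_j$ is bad. By the claim, no curve is chosen more than twice. By Proposition \ref{prop:twenty}, at most $80$ triples contain a bad curve. Since $15+80<96$, we have a contradiction.
\end{proof}

Theorems \ref{thm:K-contact} and \ref{thm:non-Sasakian} together prove Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{B} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. 82 (1965), 365--385.

\bibitem{BG} C. Boyer, K. Galicki, \emph{Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem{CMRV} A. Ca\~nas, V. Mu\~noz, J. Rojo, A. Viruel, \emph{A K-contact simply connected $5$-manifold with no semi-regular Sasakian structure}, arXiv:1911.08901.

\bibitem{Go} R. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. 2 (2004), 177--206.

\bibitem{HT} B. Hajduk, A. Tralle, \emph{On simply connected K-contact non-Sasakian manifolds}, J. Fixed Point Theory Appl. 16 (2014), 229--241.

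\bibitem{K} J. Koll\'ar, \emph{Circle actions on simply connected $5$-manifolds}, Topology 45 (2006), 643--671.

\bibitem{Ast} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992). Chapter 10 by G. Megyesi.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{Mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem{Mu} V. Mu\~noz, \emph{A Smale-Barden manifold admitting K-contact but not Sasakian structure}, J. Eur. Math. Soc. 28 (2026), 1353--1386; arXiv:2011.05783.

\bibitem{MR} V. Mu\~noz, J. Rojo, \emph{On the construction of K-contact non-Sasakian Smale-Barden manifolds}, arXiv:2606.05824.

\bibitem{MRT} V. Mu\~noz, J. Rojo, A. Tralle, \emph{Homology Smale-Barden manifolds with K-contact and Sasakian structures}, arXiv:1601.06136.

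\bibitem{MT} V. Mu\~noz, A. Tralle, \emph{Simply connected K-contact and Sasakian manifolds of dimension $7$}, Math. Z. 281 (2015), 457--470.

\bibitem{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem{R} P. Rukimbira, \emph{Chern-Hamilton's conjecture and K-contactness}, Houston J. Math. 21 (1995), 709--718.

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem{SI} T. Shioda, H. Inose, \emph{On singular K3 surfaces}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 119--136.

\bibitem{S} S. Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. 75 (1962), 38--46.

\end{thebibliography}

\end{document}
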